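\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ran}{Ran}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title{An elementary approach to the band edges of the density of surface states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the band-edge asymptotics of Kirsch and Klopp for
the discrete surface Anderson model. At a stable edge, for a surface of
codimension one or two, the integrated density of surface states is
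equivalent to that of the averaged potential. Our proof consists of matrix
inequalities that use only the mean and the variance of the potential, and
it gives a rate. In codimension three or more, we show that the inequality
stated by Kirsch and Klopp is false, and that the opposite one holds
strictly. We also recover the Lifshitz tails at a fluctuation edge.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $d=d_1+d_2$ with $d_1,d_2\geq1$, and write
$\gamma=(\gamma_1,\gamma_2)\in\Z^{d_1}\times\Z^{d_2}$. We study the operator
$H_\omega=H+V_\omega$ on $\ell^2(\Z^d)$, where
\begin{itemize}
\item $H$ is translation invariant and its spectrum starts at $0$; the basic
example is the non-negative discrete Laplacian;
\item $V_\omega(\gamma)$ equals $\omega_{\gamma_1}$ if $\gamma_2=0$ and
vanishes otherwise; the $\omega_{\gamma_1}$ are i.i.d., bounded and not
constant.
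\end{itemize}
We write $\omega_\pm$ for the essential bounds of $\omega_0$, $\ob$ for its
mean and $\sigma^2>0$ for its variance. The operator with all
$\omega_{\gamma_1}$ equal to $t$ is denoted by $H_t$.

Let $\Pi_1$ project onto the sites with $\gamma_1=0$. The density of surface
states (see \cite{EKSS,Ch,KS1}) is the distribution
\begin{equation}\label{eq:ns}
(\varphi,n_s)=\esp\tr\bigl(\Pi_1[\varphi(H_\omega)-\varphi(H)]\Pi_1\bigr),
\qquad\varphi\in C_0^\infty(\R).
\end{equation}
One has $n_s=-\xi'$ for a bounded, compactly supported function $\xi$, the
spectral shift per unit surface (see \cite{KS2} and Lemma~\ref{le:approx}).
Let $E_0\leq0$ be the bottom of the almost sure spectrum. Kirsch and Klopp
\cite{KK} studied $n_s$ near $E_0$, and found different behaviors for
$E_0=0$ and for $E_0<0$. All our references to \cite{KK} are to the arXiv
version of July 2004.

\subsection{The stable edge}
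When $E_0=0$, the integrated density of surface states (IDSS) of \cite{KK} is
\[
N_s(E)=\int_{-\infty}^E\xi(e)\,de .
\]
Let $N_s^t$ be the same quantity for $H_t$. Theorem~1.2 of \cite{KK} states,
for every $d_2$, that
\begin{equation}\label{eq:KK}
\liminf_{E\to0^+}\frac{N_s(E)}{N_s^{\ob}(E)}\geq1\ \text{ if }\ob>0,
\qquad
\limsup_{E\to0^+}\frac{N_s(E)}{N_s^{\ob}(E)}\leq1\ \text{ if }\ob<0 .
\end{equation}
From this, the asymptotics of $N_s$ for $d_2=1,2$ are deduced
\cite[Theorem~1.3]{KK}.

We prove \eqref{eq:KK} and these asymptotics for $d_2=1,2$. For $d_2\geq3$,
\eqref{eq:KK} cannot be proved: we show that it fails for every admissible
distribution with $\ob\neq0$. The discrepancy comes from a sign. The argument
of \cite[Section~3.2]{KK} aims to show that $H_\omega$ has at least as many
low eigenvalues as $H_{\ob+\delta}$. Since $N_s$ measures a \emph{loss} of
eigenvalues, this bounds $N_s$ from above, whereas \eqref{eq:KK} is a bound
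from below.

The proof in \cite{KK} uses periodic approximations with sub-exponentially
small errors, Floquet theory, a discrete uncertainty principle and large
deviations. We need none of these. Up to normalization, $N_s(E)$ is
\[
\tr(E-H)_+-\esp\tr(E-H_\omega)_+ .
\]
This difference of traces is concave in the potential (a known fact, see
\cite{GKS,Ko}), so Jensen's inequality gives $N_s\leq N_s^{\ob}$ at all
energies. For the lower bound, we compare the resolvents of $H_\omega$ and
$H_{\omega_+}$ at the negative energy $-E$. A single trial vector, used as in
Schwinger's variational principle \cite{LS}, shows that they are close at low
momenta. All these estimates are uniform in the volume, so no rate of
convergence in the volume is needed.

\subsection{The fluctuation edge}
When $E_0<0$, $n_s$ is a positive measure on $(-\infty,0)$, and one studies
$\cN_s(E)=n_s((-\infty,E))$. (In \cite{KK}, this too is called $N_s$.) It has
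a Lifshitz tail with exponent $d_1/2$; for continuum models, see
\cite{KW,Sh,KR}. Here we keep the idea of \cite{KK}, a reduction to an
operator on the surface, and carry it out in a few lines. For the reduced
operator, the classical bracketing argument of \cite{KM,Si85} suffices, and
we include it.

\section{The main results}

The operator $H$ is a convolution; let $h(\theta_1,\theta_2)$ be its symbol
on $\T^{d_1}\times\T^{d_2}$. Tori carry their normalized Haar measure, and
$c,C$ denote positive constants. We always assume
\begin{description}
\item[(H0)] $h$ is real and not constant, its Fourier coefficients decay
exponentially, and $\min h=0$.
\end{description}
For stable edges, we also assume
\begin{description}
\item[(H1)] $h$ vanishes only at $0$, and
$h(\theta)=\langle\theta,Q\theta\rangle+O(|\theta|^3)$ with $Q>0$.
\end{description}
Thus $h(\theta)\asymp|\theta|^2$. The position of the minimum is immaterial,
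as it can be moved by conjugating with a plane wave.

Let $H(\theta_1)$ be the convolution on $\ell^2(\Z^{d_2})$ with symbol
$h(\theta_1,\cdot)$. Then $H_t$ is the direct integral of the operators
$H_t(\theta_1)=H(\theta_1)+t|\delta_0\rangle\langle\delta_0|$. Set
\[
I_k(\theta_1,\lambda)=\int_{\T^{d_2}}
\frac{d\theta_2}{(h(\theta_1,\theta_2)+\lambda)^k},\qquad
I=I_1(0,0),\qquad I_\infty=\sup_{\theta_1}I_1(\theta_1,0).
\]
For $\lambda>0$, the Cauchy--Schwarz inequality gives the sharp bound
$|\psi(0)|^2\leq
I_1(\theta_1,\lambda)\langle\psi,(H(\theta_1)+\lambda)\psi\rangle$. Hence
\begin{equation}\label{eq:pos}
H_t+\lambda\geq0\iff1+t\max_{\theta_1}I_1(\theta_1,\lambda)\geq0 .
\end{equation}
Under (H1), $I_\infty$ is finite exactly when $d_2\geq3$. We call $t$
\emph{admissible} if $t>0$ (for $d_2=1,2$) or if $1+tI_\infty>0$ (for
$d_2\geq3$). The same bound shows that
\begin{equation}\label{eq:adm}
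H_t(\theta_1)\geq cH(\theta_1)\geq c'|\theta_1|^2
\qquad\text{for admissible }t.
\end{equation}

\subsection{Constant surface potentials}
For $p\in\R^{d_1}$, let
$q(p)=\min_y\langle(p,y),Q(p,y)\rangle=\langle p,\tilde Qp\rangle$. So
$\tilde Q$ is the Schur complement in $Q$ of its $\theta_2$-block $Q_2$. Put
\begin{gather*}
A=\int_{\R^{d_1}}(1-q(p))_+\frac{dp}{(2\pi)^{d_1}}
=\frac{2\Vol(\mathbb S^{d_1-1})}
{d_1(d_1+2)(2\pi)^{d_1}\sqrt{\det\tilde Q}},\\
B=(2\pi)^{-d}\Vol\{\theta\in\R^d:\langle\theta,Q\theta\rangle\leq1\}.
\end{gather*}

\begin{Th}\label{th:const}
Assume (H1) and let $t$ be admissible. As $E\to0^+$,
\[
N_s^t(E)=(1+o(1))\begin{cases}
\frac12A\,E^{1+d_1/2}&\text{if }d_2=1,\\[2pt]
A\,E^{1+d_1/2}/|\log E|&\text{if }d_2=2,\\[2pt]
\frac{t}{1+tI}\,B\,E^{d/2}&\text{if }d_2\geq3.
\end{cases}
\]
\end{Th}

This corresponds to \cite[Theorem~1.1]{KK}, where $Q$ should be read as half
the Hessian, and where the last constant is printed as $B/2$. The threshold
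coupling $1+tI_\infty=0$, also discussed there, is not needed below and we do
not treat it.

\subsection{The stable boundaries}
One has $E_0=\inf\sigma(H_{\omega_-})$. Indeed $H_\omega\geq H_{\omega_-}$,
and almost surely $\omega$ is arbitrarily close to $\omega_-$ on arbitrarily
large cubes. By \eqref{eq:pos}, the edge is therefore stable if and only if
$\omega_-\geq0$ (for $d_2=1,2$) or $1+\omega_-I_\infty\geq0$ (for
$d_2\geq3$). In that case every $t>\omega_-$ is admissible. Our main result
is

\begin{Th}\label{th:stable}
Assume (H1) and $E_0=0$.
\begin{enumerate}
\item For all $E$, one has $N_s^{\omega_-}(E)\leq N_s(E)\leq N_s^{\ob}(E)$.
\item If $d_2=1,2$, then $\ob>0$ and, for small $E>0$,
\[
0\leq1-\frac{N_s(E)}{N_s^{\ob}(E)}\leq
\begin{cases}CE^{1/2}|\log E|&\text{if }d_2=1,\\
C/|\log E|&\text{if }d_2=2.\end{cases}
\]
In particular, \eqref{eq:KK} holds, and $N_s$ has the asymptotics given in
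Theorem~\ref{th:const}.
\item If $d_2\geq3$, there is $t_*\in(\omega_-,\ob)$ such that
$N_s(E)\leq N_s^{t_*}(E)$ for small $E>0$. Consequently,
\[
\limsup_{E\to0^+}\frac{N_s(E)}{N_s^{\ob}(E)}<1\ \text{ if }\ob>0,
\qquad
\liminf_{E\to0^+}\frac{N_s(E)}{N_s^{\ob}(E)}>1\ \text{ if }\ob<0 .
\]
\end{enumerate}
\end{Th}

\begin{Rem}
The ratio $N_s/N_s^{\ob}$ does not depend on the sign convention for the
IDSS, so (3) does contradict \eqref{eq:KK}. It also answers, in the negative,
the question raised in \cite{KK} whether $N_s\sim N_s^{\ob}$ for $d_2\geq3$.
We do not determine the limit of the ratio in this case.
\end{Rem}

\subsection{The fluctuation boundaries}
Let $E_0<0$. The reduced operator of \cite{KK} is
$\tilde H_\omega=\tilde H+v$ on $\ell^2(\Z^{d_1})$, where $v$ is
multiplication by $\omega_{\gamma_1}$ and $\tilde H$ has the symbol
\[
\tilde h(\theta_1)=I_1(\theta_1,-E_0)^{-1}+E_0 .
\]
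Let $\tilde{\cN}$ be its left-continuous integrated density of states. We use
the hypotheses
\begin{description}
\item[(H2)] $\tilde h$ has a single minimum point, and it is non-degenerate;
\item[(H3)] $\pro(\omega_0<\omega_-+\varepsilon)\geq c\,\varepsilon^k$ for
some $k$ and all small $\varepsilon>0$.
\end{description}

\begin{Th}\label{th:fluct}
Assume $E_0<0$.
\begin{enumerate}
\item For $E_0<E\leq E_0/2$, one has
$\tilde{\cN}(E)\leq\cN_s(E)\leq\tilde{\cN}(E+C(E-E_0))$.
\item Under (H2) and (H3),
$\displaystyle\lim_{E\searrow E_0}
\frac{\log|\log\cN_s(E)|}{\log(E-E_0)}=-\frac{d_1}2$.
\end{enumerate}
\end{Th}

Part (2) is \cite[Theorem~1.4]{KK}. By (1), $\cN_s$ and $\tilde{\cN}$ have the
same Lifshitz exponent whenever either has one, which is
\cite[Theorem~4.1]{KK}. For degenerate minima and $d_1\leq2$, the exponent is
then read off from the bulk results \cite{Kl,KlW}, exactly as in
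\cite[Theorem~1.5]{KK}. We do not reprove those bulk results.

\section{Approximating the IDSS}\label{sec:approx}

Define $H^L$ on $(\Z/L\Z)^{d_1}\times\{|\gamma_2|\leq L\}$ by periodizing $H$
in $\gamma_1$ and restricting it in $\gamma_2$. Let $J$ be the embedding of
$\ell^2((\Z/L\Z)^{d_1})$ as the surface $\gamma_2=0$, and set
$H^L_\omega=H^L+V$ with $V=JvJ^*$.

The matrix $H^L$ is a direct sum, over the $L^{d_1}$ momenta
$\theta_1\in\frac{2\pi}L\Z^{d_1}/2\pi\Z^{d_1}$, of compressions
$H^L(\theta_1)$ of $H(\theta_1)$. So lower bounds such as \eqref{eq:adm} pass
to finite volume. For $\lambda>0$, the operator $J^*(H^L+\lambda)^{-k}J$ is
the Fourier multiplier with symbol
\[
I_k^L(\theta_1,\lambda)
=\langle\delta_0,(H^L(\theta_1)+\lambda)^{-k}\delta_0\rangle .
\]
As $L\to\infty$, $I_k^L\to I_k$ by strong convergence. The convergence is
uniform in $\theta_1$ by equicontinuity.

For a Hermitian matrix $M$, let $N(M,e)$ be the number of eigenvalues less
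than $e$, and put
\[
F(M)=\int_{-\infty}^EN(M,e)\,de=\tr(E-M)_+ .
\]
The next lemma is essentially known \cite{Ch,KS1,KS2}. We prove it with the
trace formula of Birman and Solomyak \cite{BS}.

\begin{Le}\label{le:approx}
The functions $\xi_L(e)=L^{-d_1}\esp[N(H^L,e)-N(H^L_\omega,e)]$ converge
weak-$*$ in $L^\infty$ to a function $\xi$ with $n_s=-\xi'$. In particular,
\begin{equation}\label{eq:F}
N_s(E)=\lim_{L\to\infty}L^{-d_1}\bigl[F(H^L)-\esp F(H_\omega^L)\bigr].
\end{equation}
\end{Le}

\begin{proof}
The $\xi_L$ are supported in a fixed compact set, and $|\xi_L|\leq1$ because
$V$ has rank at most $L^{d_1}$. So it suffices to show that
$\int\varphi'\xi_L\to(\varphi,n_s)$ for $\varphi\in C_0^\infty$.
Differentiating $\tr\varphi(H^L+sV)$ in $s$ and using translation invariance,
we get
\[
\int\varphi'\xi_L=L^{-d_1}\esp\tr[\varphi(H_\omega^L)-\varphi(H^L)]
=\int_0^1\esp\bigl[\omega_0
\langle\delta_0,\varphi'(H^L+sV)\delta_0\rangle\bigr]ds .
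\]
By strong convergence, this tends to the same integral with $H+sV_\omega$ in
place of $H^L+sV$.

That integral equals $(\varphi,n_s)$. Indeed, if $X,Y$ are bounded functions
of $H+sV_\omega$, a shift along the surface in each term gives
\[
\esp\tr(\Pi_1XV_\omega Y\Pi_1)
=\esp[\omega_0\langle\delta_0,YX\delta_0\rangle],
\]
the sums converging absolutely by the Cauchy--Schwarz inequality. Duhamel's
formula then gives the claim for $\varphi(x)=e^{iux}$, and Fourier inversion
gives it in general.
\end{proof}

\section{The proof of Theorem~\ref{th:stable}}

We work with the matrices of Section~\ref{sec:approx}, and drop the
superscript $L$ from operators.

\subsection{The upper bound}
Since $F(M)=\max_{0\leq\Gamma\leq1}\tr\Gamma(E-M)$, the function $F$ is convex
and non-increasing. Hence
$F(H_{\omega_-})\geq\esp F(H_\omega)\geq F(H_{\ob})\geq F(H_{\omega_+})$. By
\eqref{eq:F},
\begin{equation}\label{eq:jensen}
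N_s^{\omega_-}\leq N_s\leq N_s^{\ob}\leq N_s^{\omega_+}.
\end{equation}
This proves (1).

\subsection{The lower bound for $d_2=1,2$}
Here $0\leq v\leq\omega_+$ and $\ob>0$. Fix a small $E>0$. Let $R$, $R_\omega$
and $R_+$ be the inverses of $H+E$, $H_\omega+E$ and $H_{\omega_+}+E$, so that
\[
0\leq R_+\leq R_\omega\leq R,\qquad D:=R_\omega-R_+\geq0 .
\]
Choose $C$ such that $h\geq3E$ whenever $\theta_1$ lies outside
$S=\{|\theta_1|^2\leq CE\}$. Let $P$ project onto the momenta $\theta_1\in S$,
and let $P^\perp=1-P$. These projections commute with $R$ and $R_+$.

\begin{Le}\label{le:cut}
One has $F(H_\omega)-F(H_{\omega_+})\leq8E^2\tr(PD)$.
\end{Le}

\begin{proof}
Let $f(x)=0$ for $x\leq1/(2E)$ and $f(x)=2E-1/x$ otherwise. This function is
non-decreasing, with Lipschitz constant $4E^2$. Moreover
$F(H_\omega)=\tr f(R_\omega)$ and $F(H_{\omega_+})=\tr f(R_+)$. As $D\geq0$,
we have $D\leq2PDP+2P^\perp DP^\perp$, whence
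\[
R_\omega\leq P(R_++2D)P+P^\perp(R_++2D)P^\perp .
\]
The second block is at most $2P^\perp RP^\perp\leq1/(2E)$, so $f$ vanishes on
it. In the first block, adding $2PDP$ raises every eigenvalue, by a total of
$2\tr(PD)$. By the min-max principle,
\[
\tr f(R_\omega)\leq\tr f(PR_+P)+8E^2\tr(PD)
\leq\tr f(R_+)+8E^2\tr(PD).\qedhere
\]
\end{proof}

Write $I_k^L=I_k^L(\theta_1,E)$. Let $G=J^*RJ$, the multiplier with symbol
$I_1^L$, and set
\[
\kappa_L=\frac1{\ob}+\frac{\sigma^2}{\ob^2}\langle\delta_0,G\delta_0\rangle .
\]

\begin{Le}\label{le:T}
One has $\displaystyle\esp\tr(PD)\leq
\kappa_L\sum_{\theta_1\in S}\frac{I_2^L}{(I_1^L)^2}$.
\end{Le}

\begin{proof}
The resolvent identity reads
\[
R_\omega=R-RJTJ^*R,\qquad T=v^{1/2}K^{-1}v^{1/2},\qquad
K=1+v^{1/2}Gv^{1/2}.
\]
For $R_+$, the operator $T$ is replaced by
$T_+=(\omega_+^{-1}+G)^{-1}\leq G^{-1}$. Let $\phi=\phi_{\theta_1}$ be the
normalized plane wave on the surface with momentum $\theta_1$. Since
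$J^*R^2J$ has symbol $I_2^L$,
\begin{equation}\label{eq:trPD}
\tr(PD)=\sum_{\theta_1\in S}I_2^L\,\langle\phi,(T_+-T)\phi\rangle .
\end{equation}
Put $u=v^{1/2}\phi$. Then $\esp\|u\|^2=\ob$. Since
$\esp[\omega_x\omega_y]=\ob^2+\sigma^2\delta_{xy}$, we also have
\[
\esp\langle u,Ku\rangle=\ob+\esp\langle v\phi,Gv\phi\rangle
=\ob+\ob^2I_1^L+\sigma^2\langle\delta_0,G\delta_0\rangle
=\ob^2(I_1^L+\kappa_L).
\]
The Cauchy--Schwarz inequality now gives
\[
\esp\langle\phi,T\phi\rangle=\esp\langle u,K^{-1}u\rangle
\geq\frac{(\esp\|u\|^2)^2}{\esp\langle u,Ku\rangle}
=\frac1{I_1^L+\kappa_L}.
\]
As $\langle\phi,T_+\phi\rangle\leq1/I_1^L$, we obtain
$\esp\langle\phi,(T_+-T)\phi\rangle\leq\kappa_L/(I_1^L)^2$. Insert this in
\eqref{eq:trPD}.
\end{proof}

Combine the two lemmas, divide by $L^{d_1}$ and let $L\to\infty$. By
\eqref{eq:F} and \eqref{eq:jensen},
\begin{equation}\label{eq:main}
0\leq N_s^{\ob}(E)-N_s(E)\leq N_s^{\omega_+}(E)-N_s(E)
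\leq8\kappa E^2\int_S\frac{I_2(\theta_1,E)}{I_1(\theta_1,E)^2}\,d\theta_1,
\end{equation}
where $\kappa=\ob^{-1}+\sigma^2\ob^{-2}\int_{\T^d}(h+E)^{-1}d\theta$. The set
$S$ has measure $O(E^{d_1/2})$, and for $\theta_1\in S$ one has
$h+E\asymp|\theta_2|^2+E$. There are two cases.
\begin{itemize}
\item If $d_2=1$, then $I_1\asymp E^{-1/2}$ and $I_2\asymp E^{-3/2}$ on $S$.
As $d\geq2$, $\kappa=O(|\log E|)$. The right side of \eqref{eq:main} is
$O(E^{3/2+d_1/2}|\log E|)$.
\item If $d_2=2$, then $I_1\asymp|\log E|$ and $I_2\asymp E^{-1}$ on $S$. As
$d\geq3$, $\kappa=O(1)$. The right side of \eqref{eq:main} is
$O(E^{1+d_1/2}|\log E|^{-2})$.
\end{itemize}
Dividing by $N_s^{\ob}(E)$ and using Theorem~\ref{th:const}, we obtain (2).

\subsection{The case $d_2\geq3$}
We improve on Jensen's inequality by a trial vector from second order
perturbation theory. Now let $P$ project onto the momenta $|\theta_1|\leq1$.
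Let $C_0$ be a uniform bound for $\|H_\omega\|$, and fix
$0<s\leq1/(2C_0)$ so small that
\[
t_*:=\ob-s\sigma^2/2>\omega_- .
\]
For $u\in\Ran P$, put $w=P^\perp Vu$ and $\psi=u-sw$. As $P$ commutes with
$H$, we have $\langle w,(H_\omega-e)u\rangle=\|w\|^2$. Hence, for
$e\geq-C_0$,
\begin{align*}
\langle\psi,(H_\omega-e)\psi\rangle
&\leq\langle u,(H_\omega-e)u\rangle-2s\|w\|^2+2C_0s^2\|w\|^2\\
&\leq\langle u,(M_\omega-e)u\rangle,
\end{align*}
where $M_\omega=P(H_\omega-sVP^\perp V)P$ acts on $\Ran P$. The map
$u\mapsto\psi$ is injective, so $N(M_\omega,e)\leq N(H_\omega,e)$. Both sides
vanish at $e=-C_0$, so this holds for all $e$. Thus
$F(H_\omega)\geq F(M_\omega)$.

Let $\beta$ be the proportion of momenta with $|\theta_1|>1$; for large $L$,
$\beta\geq1/2$. The identity
$\esp[\omega_x\omega_y]=\ob^2+\sigma^2\delta_{xy}$ gives
$\esp[PVP^\perp VP]=\sigma^2\beta\,PJJ^*P$. Therefore
$\esp M_\omega\leq PH_{t_*}P$. By convexity and monotonicity of $F$,
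\[
\esp F(H_\omega)\geq F(H_{t_*}|_{\Ran P}).
\]
By \eqref{eq:adm}, $H_{t_*}\geq c'$ on $\Ran P^\perp$. So for $E<c'$ the right
side equals $F(H_{t_*})$, and \eqref{eq:F} yields
$N_s(E)\leq N_s^{t_*}(E)$. The function $t\mapsto t/(1+tI)$ is strictly
increasing on the admissible $t$, so Theorem~\ref{th:const} gives the two
strict inequalities. This completes the proof of
Theorem~\ref{th:stable}.\qed

\section{The fluctuation edges}

\subsection{The reduction to the surface}
Let $E<0$ and $G=J^*(H^L-E)^{-1}J$. Among the $\psi$ with $J^*\psi=u$, the
minimum of $\langle\psi,(H^L-E)\psi\rangle$ is $\langle u,G^{-1}u\rangle$. It
is attained at $\psi=(H^L-E)^{-1}JG^{-1}u$. The min-max principle then gives
the Birman--Schwinger identity
\begin{equation}\label{eq:BS}
N(H^L_\omega,E)=N(G^{-1}+v,0).
\end{equation}
The symbol of $G^{-1}$ tends uniformly to $1/I_1(\theta_1,-E)$, whose
derivative in $E$ is $-I_2/I_1^2$. The quotient $I_2/I_1^2$ is at least $1$,
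by the Cauchy--Schwarz inequality, and is bounded for $E\in[E_0,E_0/2]$. For
such $E$, therefore,
\[
\tilde h(\theta_1)-E-C(E-E_0)\leq\frac1{I_1(\theta_1,-E)}
\leq\tilde h(\theta_1)-E .
\]
Let $\tilde H_\omega^L$ be the reduced operator with periodic boundary
conditions. By \eqref{eq:BS}, for any $\eta>0$ and large $L$,
\[
N(\tilde H^L_\omega,E-\eta)\leq N(H^L_\omega,E)
\leq N(\tilde H^L_\omega,E+C(E-E_0)+\eta).
\]
Take expectations and divide by $L^{d_1}$. The middle term becomes
$-\xi_L(E)$, which is monotone for $E<0$. By Lemma~\ref{le:approx}, it
converges to $\cN_s(E)$ at continuity points. The outer terms converge in the
same sense to the values of $\tilde{\cN}$. Letting $\eta\to0$, we get
Theorem~\ref{th:fluct}(1) for all but countably many $E$, and then for all $E$
by left continuity.\qed

\subsection{Lifshitz tails}
By \eqref{eq:pos}, $\min\tilde h+\omega_-=E_0$. Conjugating with a plane wave,
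we may assume that the minimum of $\tilde h$ is at $0$. Let $-\Delta\geq0$ be
the graph Laplacian on $(\Z/L\Z)^{d_1}$, and let $w=v-\omega_-\geq0$. By (H2),
a comparison of symbols gives
\[
-c\Delta+w\leq\tilde H_\omega^L-E_0\leq-C\Delta+w .
\]
We now follow \cite{KM,Si85}. Take $L$ to be a multiple of $\ell$, and cut the
torus into cubes of side $\ell$.

\emph{Upper bound.} Remove the bonds between different cubes; this lowers the
operator. Fix $b>0$ with $\rho=\pro(w_0\geq b)>0$. Call a cube good if the set
$\Gamma$ of its sites with $w\geq b$ has at least $\rho\ell^{d_1}/2$ points.
For a function $u$ with mean $m$ on a good cube,
$|\Gamma||m|^2\leq2\|u\|^2_{\ell^2(\Gamma)}+2\|u-m\|^2$. With Poincar\'e's
inequality, this gives
\[
\|u\|^2\leq C_1\bigl(\|u\|^2_{\ell^2(\Gamma)}+\|u-m\|^2\bigr)
\leq C_2\ell^2\bigl(c\|\nabla u\|^2+\langle u,wu\rangle\bigr).
\]
So for $\ell=\lfloor(C_2\varepsilon)^{-1/2}\rfloor$, good cubes carry no
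eigenvalue below $\varepsilon$. Any other cube carries at most $\ell^{d_1}$.
By Hoeffding's inequality,
\[
\tilde{\cN}(E_0+\varepsilon)\leq\pro(\text{a given cube is not good})
\leq e^{-\rho^2\ell^{d_1}/2}.
\]

\emph{Lower bound.} Take $\ell=\lceil C_3\varepsilon^{-1/2}\rceil$ with $C_3$
large. Each cube supports a tent function $u$ that vanishes on its boundary
sites and satisfies $C\|\nabla u\|^2<\frac\varepsilon2\|u\|^2$. These
functions are orthogonal and are not coupled by $\Delta$. So each cube on
which $w<\varepsilon/2$ contributes an eigenvalue below $\varepsilon$. By
(H3),
\[
\tilde{\cN}(E_0+\varepsilon)\geq
\ell^{-d_1}\bigl(c(\varepsilon/2)^k\bigr)^{\ell^{d_1}}.
\]

Both bounds hold at the continuity points of $\tilde{\cN}$. Since
$\tilde{\cN}$ is monotone, they give
$\log|\log\tilde{\cN}(E_0+\varepsilon)|/\log\varepsilon\to-d_1/2$. Together
with part (1), this proves Theorem~\ref{th:fluct}(2).\qed

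\section{The IDSS for a constant surface potential}

We prove Theorem~\ref{th:const} by Karamata's method of rescaling. It uses the
resolvent only at negative energies, whereas \cite{KK} analyzes its boundary
values on the spectrum. We may assume $t\neq0$.

We use Krein's theorem for rank one perturbations (see \cite{Si95,Ya}). It
provides a bounded, compactly supported function $\xi_t(\theta_1,\cdot)$ that
has the sign of $t$, vanishes below the spectra of $H(\theta_1)$ and
$H_t(\theta_1)$, and satisfies
\begin{gather}
\tr[\varphi(H_t(\theta_1))-\varphi(H(\theta_1))]
=\int\varphi'(e)\,\xi_t(\theta_1,e)\,de,\notag\\
\int_0^\infty\frac{\xi_t(\theta_1,e)}{e+\lambda}\,de
=\log(1+tI_1(\theta_1,\lambda)),\qquad\lambda>0.\label{eq:krein}
\end{gather}
By \eqref{eq:ns}, the function $\xi$ associated with $H_t$ is
$\int\xi_t(\theta_1,\cdot)\,d\theta_1$. Substitute $\theta_1=\sqrt E\,p$ and
$e=Ex$. In view of \eqref{eq:adm}, for large $C$ and small $E$,
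\begin{equation}\label{eq:scale}
N_s^t(E)=E^{1+d_1/2}\int_{|p|\leq C}\frac{dp}{(2\pi)^{d_1}}
\int_0^1\xi_t(\sqrt E\,p,Ex)\,dx .
\end{equation}

Let $k=\max(2,d_2)$, fix $\mu>0$, and write $I_j=I_j(\sqrt E\,p,E\mu)$.
Differentiating \eqref{eq:krein} $k-1$ times in $\lambda$ gives
\begin{equation}\label{eq:der}
\int_0^\infty\frac{\xi_t(\sqrt E\,p,Ex)}{(x+\mu)^k}\,dx
=E^{k-1}\Bigl(\frac{tI_k}{1+tI_1}+r\Bigr).
\end{equation}
Here $r=0$ if $k=2$. Otherwise $r$ is a linear combination of products of at
least two factors $tI_{1+j_i}/(1+tI_1)$, with $j_i\geq1$ and
$\sum_ij_i=k-1$.

The limits below are taken as $E\to0^+$, and are uniform for $|p|\leq C$. For
$j>d_2/2$, the substitution $\theta_2=\sqrt E\,y$ and dominated convergence
give
\begin{equation}\label{eq:Ij}
\begin{split}
E^{j-d_2/2}I_j&\to\int_{\R^{d_2}}
\frac{(2\pi)^{-d_2}\,dy}{(\langle(p,y),Q(p,y)\rangle+\mu)^j}\\
&=b\,\frac{\Gamma(j-d_2/2)}{\Gamma(j)}\,(q(p)+\mu)^{d_2/2-j},
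\end{split}
\end{equation}
where $b=(4\pi)^{-d_2/2}(\det Q_2)^{-1/2}$. We distinguish three cases.
\begin{itemize}
\item $d_2=1$. By \eqref{eq:Ij} for $j=1,2$, the right side of \eqref{eq:der}
is equivalent to $\alpha/(q(p)+\mu)$, with $\alpha=1/2$.
\item $d_2=2$. For $\delta$ small and $M$ large, the ratio of $h+E\mu$ to
$\langle\theta_2,Q_2\theta_2\rangle$ is as close to $1$ as we wish on
$M\sqrt E\leq|\theta_2|\leq\delta$. The other $\theta_2$ contribute $O(1)$ to
$I_1$. Hence $I_1\sim b|\log E|$, and the right side of \eqref{eq:der} is
equivalent to $\alpha/(q(p)+\mu)$, with $\alpha=1/|\log E|$.
\item $d_2\geq3$. Here $I_1\to I$ by dominated convergence, and
$I_k\to\infty$. The measure $d\theta_2/(h+E\mu)$ gives mass $O(\delta)$ to
$\{|\theta_2|\leq\delta\}$. So for $1\leq j<k-1$, H\"older's inequality yields
\[
I_{1+j}\leq(C\delta)^{1-j/(k-1)}I_k^{j/(k-1)}+C_\delta .
\]
As $\delta$ is arbitrary, $r=o(I_k)$. The right side of \eqref{eq:der} is thus
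equivalent to $\alpha$ times the limit \eqref{eq:Ij} for $j=k$, with
$\alpha=\frac t{1+tI}E^{d_2/2-1}$.
\end{itemize}
In all three cases, the positive measures
$m_{E,p}=\alpha^{-1}\xi_t(\sqrt E\,p,Ex)\,dx$ satisfy
\begin{equation}\label{eq:st}
\int\frac{dm_{E,p}(x)}{(x+\mu)^k}\to\int\frac{dm_p(x)}{(x+\mu)^k}
\qquad\text{for all }\mu>0,
\end{equation}
where
\[
m_p([0,x])=\begin{cases}(x-q(p))_+&\text{if }d_2=1,2,\\
(2\pi)^{-d_2}\Vol\{y:\langle(p,y),Q(p,y)\rangle\leq x\}&\text{if }d_2\geq3.
\end{cases}
\]

This implies $m_{E,p}([0,1])\to m_p([0,1])$. To see it, use the variable
$z=(1+x)^{-1}\in[0,1]$, for which
$(x+\mu)^{-k}=z^k(1+(\mu-1)z)^{-k}$. The measures $z^km_{E,p}$ have bounded
mass. Expanding \eqref{eq:st} in powers of $\mu-1$ shows that each of their
weak limit points has the same moments as $z^km_p$. So they converge weakly to
$z^km_p$, which has no atoms, and the claim follows.

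Finally, \eqref{eq:st} with $\mu=1$ bounds $m_{E,p}([0,1])$ uniformly for
$|p|\leq C$. Dominated convergence in \eqref{eq:scale} gives
\[
N_s^t(E)\sim\alpha\,E^{1+d_1/2}\int m_p([0,1])\frac{dp}{(2\pi)^{d_1}} .
\]
The last integral is $A$ if $d_2=1,2$ and $B$ if $d_2\geq3$. This proves
Theorem~\ref{th:const}.\qed

\end{document}
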